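\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{\mathcal{C}}
\newcommand\D{\mathcal{D}}
\newcommand\Q{\mathcal{Q}}
\newcommand\Sp{\mathcal{S}}
\newcommand\Tp{\mathcal{T}}
\newcommand\Cont[1]{\mathrm{Cont}[#1]}
\newcommand\dom{\operatorname{dom}}
\newcommand\cod{\operatorname{cod}}
\newcommand\defin[1]{\textbf{#1}}

\title{Non-terminals as Pairs of States and the\\ Chomsky-Sch\"utzenberger Representation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Melli\`es and Zeilberger extended the Chomsky-Sch\"utzenberger representation theorem from words to the arrows of any category, by way of pullbacks of operads and an adjunction between operads and categories. We give a direct proof of their theorem. We begin by describing grammars and contour words as recursions on trees. We then give each non-terminal an entry state and an exit state. One structural induction shows that, if this pair determines the non-terminal, a tree is a derivation exactly when its contour is a path between the appropriate states. The representation theorem follows at once, with no normal form and no auxiliary grammar for the intersection. Finally, the freedom in choosing the states gives the smallest possible automaton for a non-empty language of words: it has $\lceil 2\sqrt m\,\rceil$ states when the language needs $m$ non-terminals.
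\end{abstract}

\section{Introduction}

In \cite{MZ22}, Melli\`es and Zeilberger introduced context-free and regular languages of arrows in a category~$\C$. They proved that any context-free language of arrows can be obtained by intersecting a \emph{$\C$-chromatic tree contour language} with a regular language and then applying a functor. The contour language takes the place of the Dyck language in the classical theorem \cite{CS63}. It describes trees in which each non-terminal has been forgotten except for its source and target in $\C$, and the automaton has to restore what was lost. Their proof builds a grammar for the intersection as a pullback of operads and compares it with the grammar they started from. Here we compute the intersection directly.

The idea can be seen on the following grammar for $\{\mathtt a^n\mathtt b^n\mid n\ge1\}$, whose rules we name $x,y,z$:
\[
x:\ S\to \mathtt a\,U \qquad\quad y:\ U\to S\,\mathtt b \qquad\quad z:\ U\to \mathtt b .
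\]
Once the non-terminals are forgotten, $x$ and $y$ are unary symbols, $z$ is a constant, and every term is allowed. Walk around a term, and write $x_i$ on passing an occurrence of $x$ after $i$ of its arguments, and likewise for $y$ and $z$. The terms $x(y(x(z)))$ and $x(x(z))$ give the contour words
\[
x_0\,y_0\,x_0\,z_0\,x_1\,y_1\,x_1 \qquad\text{and}\qquad x_0\,x_0\,z_0\,x_1\,x_1 .
\]
Replacing $x_0$ by $\mathtt a$, replacing $y_1$ and $z_0$ by $\mathtt b$, and erasing the other letters, we get $\mathtt{aabb}$ and $\mathtt{aab}$. Only the first term is a derivation, and only the first contour word leads from $S$ to $\bullet$ in the automaton
\[
S\xrightarrow{\;x_0\;}U \qquad U\xrightarrow{\;y_0\;}S \qquad U\xrightarrow{\;z_0\;}\bullet \qquad \bullet\xrightarrow{\;x_1,\;y_1\;}\bullet .
\]
On entering a subterm, this automaton holds the non-terminal expected there. On leaving one, it remembers nothing. It needs no stack, because each letter names the rule and the position at which the walk resumes.

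The same automaton works for every grammar over every category, provided that on leaving a subterm it remembers a source and a target in $\C$. After fixing the definitions in \S\ref{sec:grammars}, we prove the one lemma that is needed in \S\ref{sec:automata} and deduce the theorem in \S\ref{sec:theorem}. The converse and the count of states in \S\ref{sec:converse} are complements, on which the theorem does not depend.

\subsection*{Related work.}
The proofs of the categorical theorem known to us are those of \cite{MZ22} and of its expanded version \cite{MZ25}. The latter allows an arbitrary category and states the result as an equivalence (Theorem~3.18 there); we cover both extensions. We take from these papers the definitions, the recolored species $\Tp$ and the functor $q$ of \S\ref{sec:rep}. What we remove is the chain of results used in \cite{MZ22} to identify the intersection:
\begin{itemize}
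\item the passage from an automaton on arrows to an automaton on spliced arrows (\S3.3 there);
\item the freeness of the pullback of a free operad along a functor with unique lifting of factorizations, and the resulting grammar for the intersection (\S4.1);
\item the naturality square of the contour\,/\,splicing adjunction, and the full faithfulness of the comparison functor into its pullback (\S4.2 and \S4.4);
\item the translation principle for grammars (\S2.3).
\end{itemize}
These results have other uses, but for the representation theorem Lemma~\ref{lem:main} replaces them all.

The underlying intuition is classical. Being a derivation tree is a local condition \cite{Thatcher67}, and checking it on neighboring letters is the method of Chomsky and Sch\"utzenberger \cite{CS63} and of the textbook proof \cite{Kozen97}, formalized in \cite{RN}. Those proofs concern Dyck words over an alphabet, a version we do not treat, and they start from Chomsky normal form. Our contribution is to reduce the categorical theorem to a single injectivity condition on pairs of states. The converse is the construction of Bar-Hillel, Perles and Shamir \cite{BPS61}, also used in \cite{MZ22}. Crespi Reghizzi and San Pietro \cite[Prop.~1]{CRSP} derived from that construction a square-root lower bound on the number of states in Dyck representations over a fixed bracket alphabet. Our lower bound is the same argument, and we show that for contour words it is attained exactly.

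\section{Context-free languages of arrows and tree contour languages}\label{sec:grammars}

The definitions in this section are those of \cite{MZ22}, written out as recursions on trees; the appendix gives the dictionary. We write $uv$ for the composite of $u:A\to B$ and $v:B\to C$.

\subsection{Trees and grammars}

A \defin{finite species} $\Sp$ has a finite set of \emph{colors} and a finite set of \emph{nodes}. Each node has a type $x:R_1,\dots,R_n\to R$, where $n\ge0$ is its arity and $R_1,\dots,R_n,R$ are colors. A \defin{tree} is a finite expression $t=x(t_1,\dots,t_n)$, where $x$ is a node of arity $n$ and the $t_i$ are trees. No condition on colors is imposed on a tree. We say that $t$ \defin{has color} $R$ in $\Sp$, and write $t:R$, when $x:R_1,\dots,R_n\to R$ and, recursively, $t_i:R_i$ for all $i$.

One pattern of sources and targets will occur throughout. Let $\alpha$ and $\omega$ be functions from colors to the vertices of a directed graph, or to the objects of a category. Edges or arrows $e_0,\dots,e_n$ \defin{fit} a node $x:R_1,\dots,R_n\to R$ with respect to $(\alpha,\omega)$ when
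\begin{equation}\label{eq:fit}
\alpha(R)\xrightarrow{\,e_0\,}\alpha(R_1),\qquad
\omega(R_i)\xrightarrow{\,e_i\,}\alpha(R_{i+1})\quad(0<i<n),\qquad
\omega(R_n)\xrightarrow{\,e_n\,}\omega(R).
\end{equation}
For $n=0$ the condition is $e_0:\alpha(R)\to\omega(R)$.

\begin{definition}\label{def:grammar}
A \defin{context-free grammar of arrows} $G=(\C,\Sp,S,\phi)$ is given by a category $\C$, a finite species $\Sp$ whose colors are called \emph{non-terminals}, a start color $S$, and an assignment $\phi$ of
\begin{itemize}
\item a pair of objects $\phi(R)=(A(R),B(R))$ of $\C$ to each color $R$, called its \emph{gap type};
\item a list $\phi(x)=w_0{-}\cdots{-}w_n$ of arrows of $\C$ to each node $x$, fitting $x$ with respect to $(A,B)$.
\end{itemize}
The \defin{yield} of a tree $t:R$ is the arrow $p(t):A(R)\to B(R)$ defined by
\begin{equation}\label{eq:yield}
p\bigl(x(t_1,\dots,t_n)\bigr)=w_0\,p(t_1)\,w_1\cdots p(t_n)\,w_n .
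\end{equation}
The \defin{context-free language of arrows} generated by $G$ is $L_G=\{p(t)\mid t:S\}$.
\end{definition}

\noindent
Ordinary grammars are the case where $\C$ is a free monoid $\Sigma^*$. The node $x$ is then the rule $R\to w_0R_1w_1\cdots R_nw_n$.

\subsection{Contours}

A \defin{corner} is a pair $(x,i)$, where $x$ is a node of arity $n$ and $0\le i\le n$. The \defin{contour} of a tree is the non-empty word of corners defined by
\begin{equation}\label{eq:contour}
c\bigl(x(t_1,\dots,t_n)\bigr)=(x,0)\,c(t_1)\,(x,1)\cdots c(t_n)\,(x,n).
\end{equation}

\begin{definition}\label{def:contour}
The \defin{corner graph} of $\Sp$ has two vertices $R^u,R^d$ for each color $R$. Its edges are the corners, placed so that $(x,0),\dots,(x,n)$ fit $x$ with respect to $R\mapsto R^u$ and $R\mapsto R^d$. The \defin{contour category} $\Cont\Sp$ is the free category on this graph. The \defin{tree contour language} of $\Sp$ at a color $S$ is
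\[
L_{\Sp,S}=\{c(t)\mid t:S\}\ \subseteq\ \Cont\Sp(S^u,S^d).
\]
It is \defin{$\C$-chromatic} when the colors of $\Sp$ are pairs of objects of $\C$.
\end{definition}

\noindent
This language is context-free: it is generated by the grammar $R\mapsto(R^u,R^d)$, $x\mapsto(x,0){-}\cdots{-}(x,n)$ over $\Cont\Sp$, for which \eqref{eq:yield} is \eqref{eq:contour}.

\section{Finite state automata that check colors}\label{sec:automata}

\subsection{Automata over a category}

\begin{definition}
A \defin{finite state automaton} $M$ over a category $\D$ is a functor $\pi:\Q\to\D$ together with two objects $s_0,s_f$ of $\Q$, subject to two conditions.
\begin{itemize}
\item $\pi$ is \emph{finitary}: every object and every arrow of $\D$ has finitely many preimages.
\item $\pi$ has \emph{unique lifting of factorizations} (ULF): if $\pi(\rho)=uv$, then $\rho=\rho'\rho''$ for exactly one pair $\rho',\rho''$ with $\pi(\rho')=u$ and $\pi(\rho'')=v$.
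\end{itemize}
Objects of $\Q$ are \emph{states} and arrows of $\Q$ are \emph{runs}. The \defin{regular language} recognized by $M$ is $L_M=\{\pi(\rho)\mid\rho:s_0\to s_f\}$.
\end{definition}

\begin{remark}\label{rem:graphs}
A homomorphism of finite graphs induces a finitary ULF functor between their free categories. Indeed, the functor preserves length, there are finitely many paths of each length, and a path over $uv$ factors as required by cutting it after $|u|$ edges and in no other way.
\end{remark}

\subsection{Colors as pairs of states}

\begin{definition}
A \defin{marking} of a finite species $\Sp$ is a finite set $X$ with two functions $\alpha,\omega$ from colors to $X$, called \emph{entry} and \emph{exit}, such that $R\mapsto(\alpha(R),\omega(R))$ is injective. The \defin{graph of the marking} has vertex set $X$. Its edges are the corners, placed so that $(x,0),\dots,(x,n)$ fit $x$ with respect to $(\alpha,\omega)$.
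\end{definition}

\begin{lemma}\label{lem:main}
Fix a marking of $\Sp$. For every tree $t$ and color $R$, the word $c(t)$ is a path from $\alpha(R)$ to $\omega(R)$ in the graph of the marking if and only if $t:R$.
\end{lemma}

\begin{proof}
We use induction on $t=x(t_1,\dots,t_n)$, where $x:R_1,\dots,R_n\to R'$. The endpoints of the edges $(x,0),\dots,(x,n)$ are prescribed by \eqref{eq:fit}. So the word \eqref{eq:contour} is a path from $\alpha(R)$ to $\omega(R)$ exactly when
\[
(\alpha(R'),\omega(R'))=(\alpha(R),\omega(R))
\quad\text{and}\quad
\text{each $c(t_i)$ is a path from $\alpha(R_i)$ to $\omega(R_i)$.}
\]
By injectivity, the first condition says that $R'=R$. By induction, the second says that $t_i:R_i$ for all $i$. Together they are the definition of $t:R$.
\end{proof}

\section{The Chomsky-Sch\"utzenberger Representation Theorem}\label{sec:theorem}

\subsection{Representation theorem}\label{sec:rep}

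Let $G=(\C,\Sp,S,\phi)$ be a context-free grammar of arrows, and let $K$ be any finite set of pairs of objects of $\C$ that contains the gap types of its non-terminals. When $\C$ has finitely many objects, as it does in \cite{MZ22}, we may take $K$ to consist of all pairs.

\paragraph{The contour language.}
Let $\Tp$ be the species with colors $K$ and the same nodes as $\Sp$, where $x:R_1,\dots,R_n\to R$ is given the type $x:\phi(R_1),\dots,\phi(R_n)\to\phi(R)$. The two species have the same trees, corners and contours, and $t:R$ in $\Sp$ implies $t:\phi(R)$ in $\Tp$. The language $L_{\Tp,\phi(S)}$ is $\C$-chromatic.

\paragraph{The functor.}
Define $q:\Cont\Tp\to\C$ on generators by
\[
(A,B)^u\mapsto A,\qquad (A,B)^d\mapsto B,\qquad (x,i)\mapsto w_i\quad\text{where }\phi(x)=w_0{-}\cdots{-}w_n .
\]
This respects sources and targets, since the corners of $x$ and the arrows $w_i$ both follow the pattern \eqref{eq:fit}. As $q$ turns the recursion \eqref{eq:contour} into the recursion \eqref{eq:yield}, we have $q(c(t))=p(t)$ whenever $t:R$ in $\Sp$.

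\paragraph{The automaton.}
Take one state $R^u$ for each non-terminal $R$ and one state $\tau^d$ for each $\tau\in K$, and put
\[
\alpha(R)=R^u,\qquad \omega(R)=\phi(R)^d .
\]
This is a marking of $\Sp$, because $\alpha$ is injective. The function $\pi$ given by $R^u\mapsto\phi(R)^u$ and $\tau^d\mapsto\tau^d$ satisfies
\begin{equation}\label{eq:over}
\pi(\alpha(R))=\phi(R)^u,\qquad \pi(\omega(R))=\phi(R)^d .
\end{equation}
So $\pi$, extended by the identity on corners, is a homomorphism from the graph of the marking to the corner graph of $\Tp$. By Remark~\ref{rem:graphs}, it defines an automaton $M$ over $\Cont\Tp$, with $s_0=\alpha(S)$ and $s_f=\omega(S)$.

\medskip
Since $\pi$ is the identity on corners, a contour $c(t)$ lies in $L_M$ exactly when it is a path from $\alpha(S)$ to $\omega(S)$. By Lemma~\ref{lem:main}, this means that $t:S$ in $\Sp$. Hence
\begin{equation}\label{eq:intersection}
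L_{\Tp,\phi(S)}\cap L_M
=\{c(t)\mid t:\phi(S)\text{ in }\Tp\text{ and }t:S\text{ in }\Sp\}
=\{c(t)\mid t:S\text{ in }\Sp\},
\end{equation}
and $q$ maps this set onto $\{p(t)\mid t:S\}=L_G$. We have proved:

\begin{theorem}\label{thm:CS}
Let $L$ be a context-free language of arrows of a category $\C$. There exist a $\C$-chromatic tree contour language $L_{\Tp,\tau}$, a finite state automaton $M$ over $\Cont\Tp$, and a functor $q:\Cont\Tp\to\C$ such that
\[
L=q\,(L_{\Tp,\tau}\cap L_M).
\]
\end{theorem}

\begin{remark}\label{rem:any}
The proof applies to any marking of $\Sp$ equipped with a function $\pi$ from its states to the objects of $\Cont\Tp$ satisfying \eqref{eq:over}. The resulting automaton is always deterministic, since each corner labels a single edge. The marking $\alpha(R)=R^u$, $\omega(R)=R^d$ gives the automaton of \cite[\S4.4]{MZ22}, and \eqref{eq:intersection} is then the identity between languages established there.
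\end{remark}

\subsection{The converse, and the number of states}\label{sec:converse}

Lemma~\ref{lem:main} turns non-terminals into pairs of states. In the other direction, pairs of states can serve as non-terminals. The two statements below are proved in the appendix.

\begin{proposition}\label{prop:converse}
Let $\Tp$ be a finite species with a color $\tau$, let $M$ be an automaton over $\Cont\Tp$, and let $q:\Cont\Tp\to\C$ be a functor. Then $q(L_{\Tp,\tau}\cap L_M)$ is context-free. If it is non-empty, it has a grammar whose non-terminals are the pairs of states $(s,s')$ lying over $(\sigma^u,\sigma^d)$ for some color $\sigma$ of $\Tp$.
\end{proposition}

\noindent
Thus Theorem~\ref{thm:CS} characterizes the context-free languages of arrows. For words, where a chromatic species has a single color, the two directions match in size.

\begin{corollary}\label{cor:states}
Let $L\subseteq\Sigma^*$ be a non-empty context-free language, and let $m$ be the least number of non-terminals in a grammar for $L$. Among all representations $L=q(L_{\Tp,\tau}\cap L_M)$ in which $\Tp$ has one color, the least number of states of $M$ is $\lceil2\sqrt m\,\rceil$.
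\end{corollary}

\noindent
For comparison, the automaton of \cite{MZ22} has $2m$ states, and the one chosen in \S\ref{sec:rep} has $m+1$.

\appendix
\section{Supplementary proofs}

\subsection*{Agreement with the operadic definitions}

This paragraph only checks that Theorem~\ref{thm:CS} is the statement of \cite{MZ22}. There, a grammar is a functor from the free operad on $\Sp$ to the operad $\mathcal W[\C]$, whose colors are pairs of objects and whose operations are lists of arrows typed as in \eqref{eq:fit}. By freeness, such a functor is an assignment $\phi$ as in Definition~\ref{def:grammar}. The constants of color $R$ in the free operad are the trees $t:R$, and the functor acts on them by \eqref{eq:yield}.

The contour category of an operad is defined there by generators $(f,i)$, with relations saying that $f\mapsto(f,0){-}\cdots{-}(f,n)$ preserves identities and composition. For the free operad on $\Sp$, a functor from this category to a category $\D$ is therefore a choice of two objects for each color and of arrows fitting each node. This is the universal property of the free category in Definition~\ref{def:contour}, so the two agree, as noted in \cite[\S4.2]{MZ22}. The universal grammar of \cite[\S4.3]{MZ22} is the one given after Definition~\ref{def:contour}.

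\subsection*{Proof of Prop.~\ref{prop:converse}}

If $(s_0,s_f)$ does not lie over $(\tau^u,\tau^d)$, the intersection is empty, and a grammar without nodes generates its image. Otherwise, take the stated pairs as non-terminals, give $(s,s')$ the gap type $(q\pi(s),q\pi(s'))$, and take $(s_0,s_f)$ as start color. For each node $x:\sigma_1,\dots,\sigma_n\to\sigma$ of $\Tp$ and each list of runs $e=(e_0,\dots,e_n)$ with $\pi(e_i)=(x,i)$, introduce a node
\[
x_e:\ (\cod e_0,\dom e_1),\ \dots,\ (\cod e_{n-1},\dom e_n)\ \to\ (\dom e_0,\cod e_n),
\]
and assign it the arrows $q(x,0){-}\cdots{-}q(x,n)$. These arrows fit $x_e$, and the species is finite because $\pi$ is finitary.

Let $(s,s')$ lie over $(\sigma^u,\sigma^d)$. We claim that the yields of the trees of color $(s,s')$ are exactly the arrows $q(c(t))$ such that $t:\sigma$ in $\Tp$ and some run $s\to s'$ lies over $c(t)$. The claim for $(s_0,s_f)$ is the proposition.

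First consider a tree of color $(s,s')$ with root $x_e$. By induction, its $i$th subtree has yield $q(c(t_i))$ for some $t_i:\sigma_i$, with a run $\rho_i:\cod e_{i-1}\to\dom e_i$ over $c(t_i)$. Then $t=x(t_1,\dots,t_n)$ has color $\sigma$, the run $e_0\rho_1e_1\cdots\rho_ne_n:s\to s'$ lies over $c(t)$, and the yield is $q(c(t))$.

Conversely, let $t=x(t_1,\dots,t_n):\sigma$, and let $\rho:s\to s'$ lie over $c(t)$. Applying ULF repeatedly to \eqref{eq:contour}, write $\rho=e_0\rho_1e_1\cdots\rho_ne_n$ with $e_i$ over $(x,i)$ and $\rho_i$ over $c(t_i)$. By induction, $q(c(t_i))$ is the yield of a tree of color $(\cod e_{i-1},\dom e_i)$. Placing these trees under $x_e$ gives a tree of color $(s,s')$ with yield $q(c(t))$. \qed

\subsection*{Proof of Cor.~\ref{cor:states}}

Suppose that $M$ has $k$ states over $\tau^u$ and $l$ states over $\tau^d$. By Prop.~\ref{prop:converse}, $m\le kl\le(k+l)^2/4$, so $k+l\ge\lceil2\sqrt m\,\rceil$.

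For the upper bound, put $h=\lceil2\sqrt m\,\rceil$, and take disjoint sets $X_u$ and $X_d$ of sizes $\lfloor h/2\rfloor$ and $\lceil h/2\rceil$. Then $|X_u\times X_d|=\lfloor h^2/4\rfloor\ge m$, so the non-terminals of a smallest grammar for $L$ inject into $X_u\times X_d$. Such an injection is a marking with $h$ states. Sending $X_u$ to $\tau^u$ and $X_d$ to $\tau^d$, where $\tau$ is the only gap type, gives \eqref{eq:over}, and Remark~\ref{rem:any} applies. \qed

\end{document}
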